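\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\un}{\underline n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cof}{cof}
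\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Oriented duality theories]{Oriented duality theories, compact motivic spectra and representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a noetherian ring $k$ of finite dimension, we show that every oriented ring cohomology theory in the sense of Panin extends uniquely to an oriented duality theory on all separated $k$-schemes of finite type, and that this extension is part of a bivariant theory with l.c.i.\ pull-backs. Levine had obtained the duality theory on quasi-projective schemes over a field admitting resolution of singularities. The main step is an equivalence between $\Gm$-stable cohomology theories on smooth pairs and cohomological functors on compact motivic spectra. For $k$ a field, we deduce that all oriented ring cohomology theories are represented by motivic spectra if and only if $k$ has cardinality at most $\aleph_1$.
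\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
There are two ways to specify an oriented cohomology theory on smooth schemes. One may follow Panin and Smirnov \cite{Panin} and impose axioms on the groups $A_X(M)$, for $X$ a closed subset of a smooth scheme $M$. Or one may start from an oriented ring spectrum in the motivic stable homotopy category $\SH(k)$. The second notion is the more restrictive (see \cite[\S6.1]{DegOr}), and much more is known about it. Using the six operations \cite{Ayoub,CD}, D\'eglise \cite{DegBiv} and D\'eglise-Jin-Khan \cite{DJK} attach to a ring spectrum a bivariant theory on singular schemes, with fundamental classes for l.c.i.\ morphisms.

For the axiomatic theories, Levine \cite[Theorem 3.4]{Levine}, building on work of Mocanasu \cite{Mocanasu}, showed that the groups
\[
H(X):=A_X(M)
\]
depend only on $X$, and form with $A$ an {\em oriented duality theory}. His theorem has three restrictions. The base is a field admitting resolution of singularities, $X$ is quasi-projective, and pull-backs are constructed only for open immersions and for projections with a smooth factor. Resolution in positive and mixed characteristic has just been announced (see \cite[\S1]{ChenDing} for the statement), and would make the theorem available over perfect fields. It does not supply the smooth compactifications needed over an imperfect field or over a ring, and we make no use of it.

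Our purpose is to remove all three restrictions. For $k$ any noetherian ring of finite dimension, we show that an oriented ring cohomology theory extends uniquely to an oriented duality theory on {\em all} separated $k$-schemes of finite type, with push-forward for all proper morphisms. The extension belongs to a bivariant theory, and has smooth and l.c.i.\ pull-backs (theorem~\ref{thm:Main}).

We deduce this from a statement involving neither products nor orientations. A cohomology theory on smooth pairs with a $\Gm$-suspension isomorphism {\em is the same thing as} a cohomological functor on the category $\SH(k)^c$ of compact motivic spectra (theorem~\ref{thm:Ext}). The difficulty of extending a theory from smooth schemes to $\SH(k)^c$ was pointed out by Naumann and Spitzweck \cite{NS}, as the obstacle to applying Voevodsky's motivic form of the Brown-Adams representability theorem. With the extension in hand, we can say exactly when the axioms force representability: over a field $k$, every oriented ring cohomology theory is represented by a motivic spectrum if and only if $|k|\le\aleph_1$ (theorem~\ref{thm:Rep}). In particular, theorem~\ref{thm:Main} covers theories which come from no spectrum at all.

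The axioms give only abelian groups, with no homotopy coherence, so the cohomology of a homotopy colimit has to be found inside the cohomology of an actual scheme. We achieve this by iterating the deformation to the normal bundle. The use of a deformation space as a smooth model for a suspension is due to Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO}; for other multiple deformation spaces, going back to Rost, see \cite{DuMa}. For a diagram of points our model is equivalent to the complement of a coordinate subspace arrangement, and the summand we use is the top piece in the stable splitting of Bahri-Bendersky-Cohen-Gitler \cite{BBCG}, whose motivic version is due to Hornslien \cite{Hornslien}. The non-representable theories are built from the examples of Christensen-Keller-Neeman \cite{CKN}. The conjecture on algebraic cobordism stated in \cite{Levine} is the subject of \cite{LevineComp}, and is not considered here.

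Section~\ref{sec:Stable} contains the axioms and the statement of the extension theorem. In section~\ref{sec:Cubes} we construct the deformation space of a cube of schemes and compute its cohomology, and in section~\ref{sec:Ext} we prove the extension theorem. Products, Thom classes and the bivariant theory are treated in section~\ref{sec:Prod}. We prove the existence and uniqueness of the duality theory in section~\ref{sec:Duality}, and the last section is devoted to representability.

\section{Stable cohomology theories}\label{sec:Stable}
Throughout, $k$ is a noetherian ring of finite Krull dimension, $pt=\Spec k$, and $\Sm/k$ is the category of smooth quasi-projective $k$-schemes. A {\em pair} $(M,U)$ consists of $M\in\Sm/k$ and an open subscheme $U$. We identify $M$ with $(M,\emptyset)$, and set
\[
(M,U)\times(N,V):=(M\times N,\ U\times N\cup M\times V).
\]

\begin{definition}[\cite{Panin}, {\cite[Definition 1.1]{Levine}}]
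A {\em cohomology theory} is a contravariant functor $A=A^{*,*}$ from pairs to bi-graded abelian groups, together with natural maps $\partial:A^{p,q}(U)\to A^{p+1,q}(M,U)$. Writing $A_X(M)$ for $A(M,M\setminus X)$, we require:
\begin{enumerate}
\item {\em localization}: $\cdots\to A(M,U)\to A(M)\to A(U)\xrightarrow{\partial}A(M,U)\to\cdots$ is exact.
\item {\em excision}: if $f:M'\to M$ is \'etale and $f^{-1}(X)\to X$ is an isomorphism of reduced schemes, then $f^*:A_X(M)\to A_{f^{-1}(X)}(M')$ is an isomorphism.
\item {\em homotopy}: $A(M)\to A(M\times\A^1)$ is an isomorphism.
\end{enumerate}
\end{definition}

As in \cite{Panin}, the axioms formally imply additivity, the exact sequence of a triple, the Mayer-Vietoris sequence with supports, and invariance under affine space bundles. For each pair $P$, the functor $A^P:=A(-\times P)$ is again a cohomology theory, with boundary map given by excision and the sequence of a triple.

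When commuting idempotents act on an object, the superscript ``$\red$" denotes the {\em reduced} summand, on which all of them vanish. For $I\subset\un:=\{1,\ldots,n\}$, let $P_I$ be the product of $n$ pairs, the $i$th being $(\A^1,\Gm)$ for $i\in I$ and $\Gm$ for $i\notin I$. For $i\notin I$, let $e_i$ be the idempotent of $P_I$ which replaces the $i$th coordinate by $1$. We obtain cohomology theories
\[
B_I:=A(-\times P_I)^\red,
\]
and the boundary in the $i$th factor gives maps $\delta_i:B_I\to B_{I\cup\{i\}}$ for $i\notin I$.

\begin{lem}\label{lem:Sign}
The $\delta_i$ are isomorphisms. They anticommute with each other and with $\partial$. Even permutations of the factors of $\Gm^n$ act trivially on $B_\emptyset$.
\end{lem}

\begin{proof}
By homotopy invariance, $A(P\times\A^1)\to A(P\times\Gm)$ is injective, with complement the reduced summand. This gives the first assertion.

For pairs $(M,U)$ and $(N,V)$, put $W_1=M\times V$, $W_2=U\times N$ and $W_{12}=U\times V$. The composition
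\[
A(W_{12})\xrightarrow{\partial}A(W_1\cup W_2,W_{12})\xrightarrow{\partial}A(M\times N,W_1\cup W_2)
\]
is zero, and by excision the middle group is $A(W_1,W_{12})\oplus A(W_2,W_{12})$. Thus the boundaries in the two factors anticommute. Applying this to the theories $A^P$ gives the second assertion.

It follows that the isomorphism $\delta_1\cdots\delta_n:B_\emptyset\to A(-\times(\A^n,\A^n\setminus0))$ commutes with even permutations. An even permutation matrix is a product of elementary matrices, and these act trivially on the target by homotopy invariance.
\end{proof}

We need the following form of purity. The argument is that of Morel-Voevodsky \cite{MV} and Panin \cite{Panin}.

\begin{lem}\label{lem:Purity}
Let $M\to\A^r$ be a smooth morphism in $\Sm/k$, let $Z$ be the fiber over $0$, and let $X\subset Z$ be closed. There is an isomorphism $A_X(M)\cong A_{X\times0}(Z\times\A^r)$, natural for morphisms of pairs over $\A^r$, which is the identity for $M=Z\times\A^r$.
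\end{lem}

\begin{proof}
Let $\tilde M$ be the pull-back of $M$ by the map $\A^r\times\A^1\to\A^r$, $(t,\lambda)\mapsto\lambda t$. Its part over $t=0$ is $Z\times\A^1$. It suffices to show that the restrictions to $\lambda=1$ and $\lambda=0$,
\[
A_X(M)\leftarrow A_{X\times\A^1}(\tilde M)\to A_{X\times0}(Z\times\A^r),
\]
are isomorphisms. For $M=Z\times\A^r$ this is homotopy invariance. By excision, the assertion for $M$ is equivalent to the assertion for any \'etale $M'\to M$ which is an isomorphism over $Z$.

By Mayer-Vietoris, we may assume there is an \'etale map $M\to\A^d\times\A^r$ over $\A^r$. Let $M'$ be obtained from $M\times_{\A^d\times\A^r}(Z\times\A^r)$ by removing the closed subset $(Z\times_{\A^d}Z)\setminus\Delta_Z$ of the zero fiber. Then $M'\to M$ and $M'\to Z\times\A^r$ are both \'etale and are isomorphisms over $Z$.
\end{proof}

\begin{definition}
Let $\Omega A$ be the cohomology theory
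\[
(\Omega A)^{p,q}:=A^{p+1,q+1}(-\times\Gm)^\red.
\]
A {\em stable cohomology theory} is a cohomology theory $A$ together with an isomorphism of cohomology theories $\sigma:A\to\Omega A$. Morphisms of stable theories commute with $\partial$ and $\sigma$.
\end{definition}

Up to a shift of degrees, $\Omega^nA$ is $B_\emptyset$. We write $\sigma^n:A\to\Omega^nA$ for the iterate of $\sigma$, each new factor $\Gm$ being added on the right.

We omit $\Sigma^\infty$ from the notation, point $\Gm$ by $1$ in smash products, and set $T=\A^1/\Gm$. A cohomological functor $F:(\SH(k)^c)^{\rm op}\to\mathbf{Ab}$ gives cohomological functors $F^{p,q}(E):=F(S^{q-p}\wedge E\wedge\Gm^{\wedge-q})$, with commuting {\em suspension isomorphisms}
\begin{equation}\label{eqn:Susp}
F^{p,q}(E)\cong F^{p+1,q}(S^1\wedge E),\qquad F^{p,q}(E)\cong F^{p+1,q+1}(E\wedge\Gm).
\end{equation}
Since $S^1$ and $\Gm$ are invertible, giving $F$ is equivalent to giving such a family. The {\em restriction} of $F$ is the stable cohomology theory
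\[
(RF)^{p,q}(M,U):=F^{p,q}(M/U).
\]

\begin{thm}\label{thm:Ext}
\begin{enumerate}
\item $R$ is an equivalence from the category of cohomological functors on $\SH(k)^c$ to the category of stable cohomology theories.
\item For each $E\in\SH(k)^c$ there are $i,j\ge0$ and a smooth affine $k$-scheme $M$ such that $S^{2i}\wedge E\wedge\Gm^{\wedge2j}$ is a retract of $M_+$.
\end{enumerate}
\end{thm}

The proof occupies the next two sections.

\section{Deformation spaces of cubes}\label{sec:Cubes}
To have strictly functorial constructions we allow infinitely many variables. An affine scheme over $\A^r$ is {\em pro-smooth} if it is a cofiltered limit of smooth affine $\A^r$-schemes. Quasi-compact open subsets of such schemes, and morphisms between them, descend to a finite stage. Taking filtered colimits, a cohomology theory thus extends to pairs of such open subsets. The exact sequences and lemmas~\ref{lem:Sign} and~\ref{lem:Purity} remain valid.

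Call a morphism $\pi:Z\to Z'$ {\em acyclic} if it is a finite composition of cofiltered limits of vector bundle projections between smooth affine schemes. In this case $A(W,W')\cong A(\pi^{-1}W,\pi^{-1}W')$ for every theory $A$ and all quasi-compact open $W'\subset W\subset Z'$.

Let $f:U\to V$ be a morphism of affine $k$-schemes. Let $Q=\sO(V)[x_a: a\in\sO(U)]$, let $J$ be the kernel of the surjection $Q\to\sO(U)$, $x_a\mapsto a$, and set
\[
D(f):=\Spec Q[t,t^{-1}J],\qquad\text{where } Q[t,t^{-1}J]\subset Q[t,t^{-1}].
\]
This is a functor of the arrow $f$, and it commutes with cofiltered limits. There are natural maps
\begin{gather*}
\rho:D(f)\to V\times\A^1,\qquad \rho_0:D(f)|_{t=0}\to U,\\
s:V\times\Gm\to D(f),\qquad \iota:U\times\A^1\to D(f).
\end{gather*}
Here $\rho_0$ comes from the inclusion $J\subset(t)$, $s$ is given by $x_a\mapsto0$, and $\iota$ by $x_a\mapsto a$. Projection to $V$ followed by $s(-,1)$ is a natural idempotent $e$ of $D(f)$.

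Suppose that $f$ is a morphism of smooth affine $\A^r$-schemes. If we keep only the variables indexed by a finite set $\Sigma$ of generators of $\sO(U)$, we obtain the usual affine deformation space of the closed immersion $U\to V\times\A^\Sigma$. This is smooth over $\A^r\times\A^1$, equals $V\times\A^\Sigma\times\Gm$ over $t\ne0$, and equals the normal bundle of $U$ over $t=0$. The scheme $D(f)$ is the limit of these spaces over $\Sigma$.

Passing to the limit once more, let $f$ be a morphism of pro-smooth $\A^r$-schemes. Then $D(f)$ is pro-smooth over $\A^r\times\A^1$, and the maps $\rho_0$ and $\rho|_{t\neq0}$ are acyclic. They remain so after restriction to any coordinate stratum of $\A^r$.

An {\em $n$-cube} $K$ is a contravariant functor $I\mapsto K_I$ from subsets of $\un$ to smooth affine $k$-schemes. We view it as a map $K^1\to K^0$ of $(n-1)$-cubes, with $K^0_I=K_I$ and $K^1_I=K_{I\cup\{n\}}$.

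\begin{definition}
For $n=0$, set $Y(K):=K_\emptyset$. For $n>0$, set
\[
Y(K):=D\bigl(Y(K^1)\to Y(K^0)\bigr),
\]
and call the new coordinate $t_n$. For $y\in Y(K)$, let $I(y)$ be the set of $i$ with $t_i(y)=0$. Let $Z_I$ be the stratum $\{y: I(y)=I\}$.
\end{definition}

\begin{lem}\label{lem:Model}
$Y(K)$ is pro-smooth over $\A^n$, and has the following structures, natural in $K$.
\begin{enumerate}
\item Maps $\pi_I:\{t_i=0\text{ for }i\in I\}\to K_I$, compatible with the maps in the cube, such that $(\pi_I,t):Z_I\to K_I\times\Gm^{\un\setminus I}$ is acyclic.
\item Commuting idempotents $e_1,\ldots,e_n$, with $e_i$ covering the map $t_i\mapsto1$ of $\A^n$, and with $\pi_Ie_i=\pi_I$ for $i\notin I$.
\item Maps $\iota_J:K_J\times\A^J\times\Gm^{\un\setminus J}\to Y(K)$ over $\A^n$, commuting with $e_i$ for $i\notin J$, such that for $I\subset J$, $\pi_I\iota_J$ is the projection followed by $K_J\to K_I$.
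\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. Define $\pi_I$ by composing $\rho$ with $\pi_I$ for $K^0$ if $n\notin I$, and $\rho_0$ with $\pi_{I\setminus\{n\}}$ for $K^1$ if $n\in I$. Pro-smoothness and acyclicity follow from the discussion above. Put $e_n=e$. For $i<n$, the idempotent $e_i$ is an endomorphism of the arrow $Y(K^1)\to Y(K^0)$, and we apply $D$ to it. Finally, put $\iota_J=s\circ(\iota_J\times\id)$ if $n\notin J$, and $\iota_J=\iota\circ(\iota_{J\setminus\{n\}}\times\id)$ if $n\in J$.

The stated identities follow from the naturality of $\rho,\rho_0,s,\iota,e$ and from four relations: $\rho s$ is the inclusion, $\rho\iota=f\times\id$, and on the locus $t=0$ we have $\rho_0\iota=\id$ and $f\rho_0=\rho$.
\end{proof}

An {\em open subcube} $W\subset K$ is a subfunctor given by open subschemes $W_I\subset K_I$, not necessarily affine. Set
\[
Y_W:=\{y\in Y(K):\pi_{I(y)}(y)\in W_{I(y)}\}.
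\]
Its complement is $\bigcup_I\pi_I^{-1}(K_I\setminus W_I)$, so $Y_W$ is open and quasi-compact. It is stable under the $e_i$. For open subcubes $W'\subset W$ and a cohomology theory $A$, define
\[
A^{p,q}[W,W']:=A^{p+n,q+n}(Y_W,Y_{W'})^\red.
\]
These groups inherit a natural long exact sequence for each triple of open subcubes.

\begin{prop}\label{prop:SS}
There is a natural spectral sequence, concentrated in $0\le j\le n$,
\[
E_1^{j,i}=\bigoplus_{|I|=j}(\Omega^nA)^{i,q}(W_I,W'_I)\Longrightarrow A^{i+j,q}[W,W'],
\]
in which $d_1$ is the alternating sum of the pull-backs along the edges of the cube.
\end{prop}

\begin{proof}
Filter $Y_W$ by the open subsets $Y^j=Y_{W'}\cup\{y\in Y_W:|I(y)|\le j\}$. These are stable under the $e_i$, and we take the reduced summand of the resulting spectral sequence. Put
\[
X_I=Z_I\cap\pi_I^{-1}(W_I\setminus W'_I),\qquad V_I=\{y\in Y_W:I(y)\subset I\}.
\]
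Then $Y^j\setminus Y^{j-1}$ is the disjoint union of the closed subsets $X_I$ of $Y^j$ with $|I|=j$, and the open subset $V_I$ meets it exactly in $X_I$. Excision gives
\[
A(Y^j,Y^{j-1})\cong\bigoplus_{|I|=j}A_{X_I}(V_I),
\]
compatibly with the $e_i$. The zero fiber of $V_I\to\A^I$ is $Z_I\cap\pi_I^{-1}(W_I)$. Hence lemma~\ref{lem:Purity} and lemma~\ref{lem:Model}(1) give
\begin{equation}\label{eqn:Stratum}
A_{X_I}(V_I)\cong A((W_I,W'_I)\times P_I).
\end{equation}
For $i\in I$, the image of $e_i$ misses $X_I$, so $e_i$ acts by zero on the left-hand side. For $i\notin I$, $e_i$ is a morphism over $\A^I$, so \eqref{eqn:Stratum} commutes with $e_i$. The reduced summand of \eqref{eqn:Stratum} is therefore $B_I(W_I,W'_I)$.

To find the $J$-component of $d_1$, use the map of filtered pairs
\[
\iota_J:(W_J,W'_J)\times\A^J\times\Gm^{\un\setminus J}\to(Y_W,Y_{W'}),
\]
the source being filtered in the same way, by the number of vanishing coordinates. By the naturality in lemma~\ref{lem:Purity}, and lemma~\ref{lem:Model}(3), $\iota_J^*$ acts on the summand \eqref{eqn:Stratum} as pull-back along $(W_J,W'_J)\to(W_I,W'_I)$ if $I\subset J$, and as zero otherwise. In particular it is the identity for $I=J$. On the source of $\iota_J$, the differential $d_1$ is the sum of the boundaries in the various coordinates. Thus the $J$-component of $d_1$ is the sum, over $i\in J$, of the pull-back from $J\setminus\{i\}$ followed by $\delta_i$.

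Now identify $B_\emptyset$ with $B_I$ by $\delta_{i_1}\cdots\delta_{i_j}$, where $I=\{i_1<\cdots<i_j\}$. By lemma~\ref{lem:Sign}, $d_1$ becomes the alternating sum.
\end{proof}

We next determine the stable homotopy type of $Y(K)$. Here we regard $\SH(k)^c$ as a stable $\infty$-category, so that a pro-smooth scheme defines an object of the stable $\infty$-category $\mathrm{Pro}(\SH(k)^c)$. Let $\Phi(K):=(Y(K)_+)^\red$, and let $\tcof(K)$ be the total cofiber of the cube $I\mapsto K_{I+}$.

\begin{prop}\label{prop:Type}
There is an equivalence $\Phi(K)\simeq\tcof(K)\wedge\Gm^{\wedge n}$, natural in $K$, with the following properties.
\begin{enumerate}
\item The map $\Phi(K^0)\wedge\Gm\to\Phi(K)$ given by $s$ corresponds to the canonical map $\tcof(K^0)\to\tcof(K)$.
\item For $N$ smooth and affine, the natural map $Y(K\times N)\to Y(K)\times N$ corresponds to the canonical equivalence $\tcof(K\times N)\simeq\tcof(K)\wedge N_+$.
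\end{enumerate}
\end{prop}

\begin{proof}
Let $f:U\to V$ be a map of pro-smooth schemes, and put $D=D(f)$, $D^\circ=D|_{t\ne0}$. The map $\iota:U_+\wedge T\to D/D^\circ$ is an equivalence. Indeed, at each finite stage, homotopy purity \cite{MV} identifies it with the $T$-suspension of the zero section of the normal bundle. The map $\rho:D^\circ\to V\times\Gm$ is also an equivalence. Since $\rho\iota=f\times\id$, we obtain $\cof(\rho)\simeq\cof(f)\wedge T$. The reduced summand of $D_+$ for the idempotent $e$ is the fiber of $\rho$, whence an equivalence
\begin{equation}\label{eqn:OneStep}
(D(f)_+)^\red\simeq\cof(f)\wedge\Gm.
\end{equation}

This equivalence comes from a diagram of schemes which is strictly functorial in $f$. For $f:Y(K^1)\to Y(K^0)$ it is therefore equivariant for $e_1,\ldots,e_{n-1}$, and yields
\[
\Phi(K)\simeq\cof\bigl(\Phi(K^1)\to\Phi(K^0)\bigr)\wedge\Gm.
\]
The equivalence of the proposition follows by induction.

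For $U=\emptyset$, \eqref{eqn:OneStep} is inverse to the map given by $s$. Naturality for the map of cubes $(\emptyset\to K^0)\to(K^1\to K^0)$ thus proves (1). Property (2) holds because $D(f\times\id_N)\to D(f)\times N$ commutes with $\iota$ and $\rho$.
\end{proof}

\section{Extension to compact spectra}\label{sec:Ext}
We now prove theorem~\ref{thm:Ext}, by constructing a quasi-inverse $A\mapsto\tilde A$ to $R$.

\medskip\noindent
{\bf Step 1}: {\em Simplicial pairs}.
A {\em simplicial pair} $(K,K')$ consists of open simplicial subschemes $K'\subset K$ of a simplicial smooth affine $k$-scheme $L$. The ambient object $L$ is part of the data, and morphisms are required to be defined on it. We say that $(K,K')$ has {\em dimension $<n$} if, for every cohomology theory $A$, the normalized complex of the cosimplicial group $A(K_\bullet,K'_\bullet)$ vanishes in degrees $\ge n$. Constant pairs have dimension $<1$. We consider only pairs of finite dimension.

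Let $L^{(n)}$ be the $n$-cube with $L^{(n)}_\emptyset=pt$ and $L^{(n)}_I=L(I)$ for each non-empty ordered set $I\subset\un$. The same rule gives open subcubes $K'^{(n)}\subset K^{(n)}$. For a cohomology theory $A$, set
\[
A_n^{p,q}(K,K'):=A^{p+1,q}[K^{(n)},K'^{(n)}].
\]
To account for the shift, we use $-\partial$ as the boundary map for these groups.

The functor from non-empty subsets of $\un$ to $\Delta_{\le n-1}$ is homotopy initial \cite[Lemma 1.2.4.17]{Lurie}. Thus the $E_1$-complex of proposition~\ref{prop:SS}, shifted by one, computes the homotopy limit of $\Omega^nA(K_\bullet,K'_\bullet)$ over $\Delta_{\le n-1}$. This is the part of the normalized complex in degrees $<n$. For pairs of dimension $<n$ we therefore have a natural spectral sequence
\begin{equation}\label{eqn:SS}
E_2^{j,i}=H^j\bigl((\Omega^nA)^{i,q}(K_\bullet,K'_\bullet)\bigr)\Longrightarrow A_n^{i+j,q}(K,K').
\end{equation}
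In particular, a morphism which changes only the ambient object induces an isomorphism.

For pairs of dimension $<n$ we have three further isomorphisms.
\begin{enumerate}
\item[(a)] The map $s:Y(L^{(n)})\times\Gm\to Y(L^{(n+1)})$ gives
\[
s^*:A_{n+1}(K,K')\to(\Omega A)_n(K,K').
\]
On $E_1$ this is the projection onto the summands with $n+1\notin I$, so it is an isomorphism on $E_2$.
\item[(b)] For $N$ smooth and affine, the maps
\[
Y(L^{(n)})\times N\leftarrow Y(L^{(n)}\times N)\to Y((L\times N)^{(n)})
\]
induce the identity on $E_1$. They give an isomorphism
\[
\mu:(A^N)_n(K,K')\to A_n(K\times N,K'\times N),
\]
natural in $N$.
\item[(c)] For a constant pair $(U,U')$, the map $\iota_{\{1\}}$ sends the pair $(U,U')\times P_{\{1\}}$ to $(Y_{U^{(n)}},Y_{U'^{(n)}})$. It gives
\[
\delta_1^{-1}\iota_{\{1\}}^*:A_n(U,U')\to\Omega^nA(U,U').
\]
Here the $E_1$-complex is the cochain complex of a simplex with constant coefficients, and our map is the edge map followed by evaluation at the first vertex. It is thus an isomorphism.
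\end{enumerate}
All three are natural in the pair and in $A$. They commute with boundary maps, since they are induced by maps of triples; in (c), the sign from lemma~\ref{lem:Sign} cancels the sign in $-\partial$. They are also compatible with each other, since $s$ and $\iota_{\{1\}}$ are natural in the cube and $\iota_{\{1\}}=s\circ(\iota_{\{1\}}\times\id)$.

\medskip\noindent
{\bf Step 2}: {\em Stabilization}.
Now let $A$ be stable. For $n$ larger than the dimension we have isomorphisms
\begin{align*}
\beta_n&:=(s^*)^{-1}\circ\sigma:\ A_n^{p,q}(K,K')\to A_{n+1}^{p,q}(K,K'),\\
\theta_n&:=\mu\circ\sigma:\ A_n^{p,q}(K,K')\to A_n^{p+1,q+1}(K\times\Gm,K'\times\Gm)^\red,
\end{align*}
commuting with boundary maps. Define $\tilde A(K,K')$ to be the colimit along the $\beta_n$.

We claim that $\theta_{n+2}\beta_{n+1}\beta_n=\beta_{n+1}\beta_n\theta_n$. Use (a) twice and (b) once to identify the common target with $(\Omega^3A)_n(K,K')$. By the naturality of $\sigma$, one side becomes $\sigma^3$, and the other becomes $\sigma^3$ followed by a cyclic permutation of the three factors $\Gm$. These agree by lemma~\ref{lem:Sign}. Hence the $\theta_n$ with $n$ {\em even} define an isomorphism
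\[
\theta:\tilde A^{p,q}(K,K')\to\tilde A^{p+1,q+1}(K\times\Gm,K'\times\Gm)^\red.
\]

On constant pairs, (c) identifies $\beta_n$ with $\Omega^n\sigma$. Thus the $\sigma^n$ give an isomorphism
\begin{equation}\label{eqn:Const}
A(U,U')\cong\tilde A(U,U')
\end{equation}
commuting with boundary maps. It carries $\sigma$ to $\theta$. Indeed, at an even level $n$, the maps $\theta_n\sigma^n$ and $\sigma^n\sigma$ differ by a cyclic permutation of $n+1$ factors, and this permutation is even.

\medskip\noindent
{\bf Step 3}: {\em Finite complexes}.
A {\em finite complex} is a simplicial presheaf on smooth affine $k$-schemes obtained by attaching finitely many cells $U\times\Delta^m$ along $U\times\partial\Delta^m$. In each degree it is a finite coproduct of representable presheaves. Replacing coproducts by disjoint unions gives, functorially, a simplicial smooth affine scheme.

Let $K$ be a subcomplex of a finite complex $L$. By additivity,
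\[
A(L_\bullet,K_\bullet)=\Hom(\Z L/\Z K,A),
\]
with $\Hom$ taken in presheaves of abelian groups. The normalized chain complex of $\Z L/\Z K$ is a bounded complex of projective presheaves, with one summand for each cell. So $(L,K)$ has finite dimension. Since a quasi-isomorphism of such complexes is a homotopy equivalence, \eqref{eqn:SS} shows:
\begin{itemize}
\item[($*$)] a map $(L,K)\to(L',K')$ which induces an objectwise homology isomorphism $L/K\to L'/K'$ induces an isomorphism on $\tilde A$.
\end{itemize}

Consider the homotopy category of pointed simplicial presheaves, for the objectwise weak equivalences. By the small object argument, a morphism $L\to L'$ between pointed finite complexes is represented by a map $L\to L''$, where $L''$ is obtained from $L'$ by filling finitely many horns. Two representatives become simplicially homotopic after filling finitely many more. By ($*$), $L\mapsto\tilde A(L,pt)$ is thus a functor on the homotopy category of pointed finite complexes.

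By ($*$) and the sequence of a triple, this functor takes cofiber sequences to long exact sequences, and has a suspension isomorphism for $S^1$. We obtain cohomological functors $\tilde A^{p,q}$ on the Spanier-Whitehead category $\mathcal D$ of pointed finite complexes. The isomorphism $\theta$ is natural on $\mathcal D$ and commutes with the $S^1$-suspension isomorphism.

Let $V\to M$ be a map of smooth affine schemes which factors as a composition of affine space bundles $V\to U$, followed by an open immersion $U\subset M$. The simplicial mapping cylinder $C$ of $V\to M$ gives a map of simplicial pairs $(C,V)\to(M,U)$. By ($*$), \eqref{eqn:Const} and the five-lemma, it induces an isomorphism
\begin{equation}\label{eqn:Cone}
A(M,U)\cong\tilde A(\cof(V_+\to M_+)).
\end{equation}
This is natural in $V\to U\subset M$, commutes with boundary maps, and carries $\sigma$ to $\theta$.

\medskip\noindent
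{\bf Step 4}: {\em Passage to $\SH(k)^c$}.
The category $\SH(k)^c$ is obtained from $\mathcal D$ by the following operations. First form the Verdier quotient by the thick subcategory generated by
\begin{enumerate}
\item[i.] the object represented by the empty scheme,
\item[ii.] the cofibers of the projections $U\times\A^1\to U$,
\item[iii.] the total cofibers of the Nisnevich squares of smooth affine schemes,
\end{enumerate}
and split idempotents. This gives the compact motivic $S^1$-spectra, by \cite[\S\S2.3, 3.3]{AHW} and \cite{Neeman}. Then form the colimit along $-\wedge\Gm$ and split idempotents again \cite{Voevodsky,Robalo}.

The $\tilde A^{p,q}$ vanish on (i) and (ii) by \eqref{eqn:Const}, and on (iii) by \eqref{eqn:Cone} and excision. They therefore define cohomological functors on compact motivic $S^1$-spectra. The isomorphism $\theta$ extends them to the colimit along $-\wedge\Gm$, and hence to $\SH(k)^c$. We have constructed a family $\tilde A$ as in \eqref{eqn:Susp}, functorially in $A$.

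Let $(M,U)$ be any pair. By Jouanolou's trick, there is a map of affine schemes $U'\to M'$ over $U\to M$, with $U'\to U$ and $M'\to M$ compositions of affine space bundles. By \eqref{eqn:Cone},
\[
A(M,U)\cong A(M',M'\times_MU)\cong\tilde A(\cof(U'_+\to M'_+))\cong\tilde A(M/U).
\]
Given a map $(M,U)\to(N,V)$ and a choice $V'\to N'$ for $(N,V)$, the map $U'\times_VV'\to M'\times_NN'$ is a choice for $(M,U)$ which maps to both. So the isomorphism is independent of the choices and natural in the pair. It commutes with $\partial$ and $\sigma$, and hence $R\tilde A\cong A$, naturally in $A$.

\medskip\noindent
{\bf Step 5}: {\em The other composition}.
Let $A=RF$, and extend $F$ to pro-objects by filtered colimits. Let $K\subset L$ be finite complexes with cells of dimension $<n$. The cofinality used in Step 1 gives $\tcof(L^{(n)})\simeq\cof(L_+\to S^0)$. By proposition~\ref{prop:Type}, we have a natural equivalence
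\[
\cof\bigl(\Phi(K^{(n)})\to\Phi(L^{(n)})\bigr)\simeq S^1\wedge(L/K)\wedge\Gm^{\wedge n}.
\]
By proposition~\ref{prop:SS}, the map from $Y(K^{(n)})$ to the open subset $Y_{K^{(n)}}$ of $Y(L^{(n)})$ is an isomorphism on reduced cohomology. Hence
\[
A_n^{p,q}(L,K)\cong F^{p+n+1,q+n}\bigl(S^1\wedge(L/K)\wedge\Gm^{\wedge n}\bigr)\cong F^{p,q}(L/K).
\]

This isomorphism commutes with boundary maps, because it comes from an equivalence of cofiber sequences; the sign produced by $S^1$ is the one inserted in Step~1. By proposition~\ref{prop:Type}(1), it carries $\beta_n$ to the identity. By proposition~\ref{prop:Type}(2), it carries $\theta_n$ to the second map in \eqref{eqn:Susp}, up to a cyclic permutation of $\Gm^{\wedge n+1}$. For even $n$ this permutation is the identity in $\SH(k)$.

Thus $\widetilde{RF}\cong F$ on pointed finite complexes, compatibly with both suspensions. By the description of $\SH(k)^c$ in Step 4, the isomorphism extends to $\SH(k)^c$. It is natural in $F$, which proves theorem~\ref{thm:Ext}(1).

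\medskip\noindent
{\bf Step 6}: {\em Retracts}.
Let $E$ be compact. By Step 4, some $S^a\wedge E\wedge\Gm^{\wedge b}$, with $a,b\ge0$, is a retract of a pointed finite complex $L$. Suspending if necessary, we may take $a$ odd. Choose $n>\dim L$ with $b+n$ even. Since $L$ is pointed,
\[
\Phi(L^{(n)})\simeq\cof(L_+\to S^0)\wedge\Gm^{\wedge n}\simeq S^1\wedge L\wedge\Gm^{\wedge n}.
\]
This constant pro-object is a retract of $Y(L^{(n)})_+$, and the retraction factors through a finite stage $M_+$, with $M$ smooth and affine. This proves theorem~\ref{thm:Ext}(2).\qed

\section{Products and orientations}\label{sec:Prod}
We recall the ring theories of \cite{Panin}, with the grading conventions of \cite[\S1]{Levine}. Of Panin's equivalent descriptions of an orientation, we use the one by Thom classes.

\begin{definition}
An {\em oriented ring cohomology theory} is a cohomology theory $A$ with the following structures.
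\begin{enumerate}
\item Natural bi-graded products $\times:A(P)\otimes A(P')\to A(P\times P')$ for pairs $P,P'$. They are associative and unital, commutative up to the sign $(-1)^{pp'}$ in bi-degrees $(p,q)$, $(p',q')$, and satisfy $\partial(a\times b)=\partial a\times b$.
\item Thom classes $th(E)\in A^{2r,r}_M(E)$ for vector bundles $E\to M$ of rank $r$. They are natural and multiplicative, and cup product with $th(E)$ is an isomorphism $A_X(M)\to A_X(E)$ for all closed $X\subset M$.
\end{enumerate}
\end{definition}

Fix such an $A$. Let $\gamma\in A^{1,1}(\Gm)^\red$ be the class with $\partial\gamma=th(\sO)$, and put $\sigma(a)=a\times\gamma$. This commutes with $\partial$. It is an isomorphism onto the reduced summand, by lemma~\ref{lem:Sign} and the identity $\partial(\gamma\times a)=th(\sO)\times a$. So $A$ is a stable theory, and we have its extension $\tilde A$.

\begin{lem}\label{lem:Principle}
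Let $F,G$ be cohomological functors on $\SH(k)^c$.
\begin{enumerate}
\item Suppose a natural homomorphism $RF\to RG$ of some bi-degree commutes with $\partial$ and $\sigma$ up to constant signs. Then it extends to a natural map $F^{*,*}\to G^{*,*}$ commuting with the suspensions \eqref{eqn:Susp} up to the same signs.
\item A natural map $F^{*,*}\to G^{*,*}$ which commutes with the squares of the two suspensions is determined by its values on the objects $M_+$, $M$ smooth and affine. It is an isomorphism if these values are.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), re-index $G$, multiply the given map by $(\pm1)^p(\pm1)^q$ in bi-degree $(p,q)$, and apply theorem~\ref{thm:Ext}(1). Assertion (2) follows from theorem~\ref{thm:Ext}(2).
\end{proof}

\begin{prop}\label{prop:Prod}
The products on $A$ extend to natural products
\[
\times:\tilde A^{p,q}(E)\otimes\tilde A^{p',q'}(E')\to\tilde A^{p+p',q+q'}(E\wedge E'),\qquad E,E'\in\SH(k)^c.
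\]
These are associative, unital and graded-commutative, and commute with double suspensions in each variable. The map $-\times th(\sO):\tilde A(E)\to\tilde A(E\wedge T)$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $b\in A^{p',q'}(N,V)$. The map $a\mapsto a\times b$, from $A$ to the restriction of $\tilde A(-\wedge N/V)$, commutes with $\partial$, and commutes with $\sigma$ up to $(-1)^{p'}$. By lemma~\ref{lem:Principle}(1), it extends to $a\in\tilde A(E)$.

Now fix $a\in\tilde A^{p,q}(E)$. The map $b\mapsto a\times b$ is additive, is natural in $(N,V)$, commutes with $\sigma$, and commutes with $\partial$ up to $(-1)^p$. Indeed, by lemma~\ref{lem:Principle}(2) it suffices to check these identities for $E=M_+$, where they follow from the axioms. So this map extends to $b\in\tilde A(E')$.

Additivity and naturality in the first variable, compatibility with its double suspensions, associativity, commutativity and the unit law all follow by applying lemma~\ref{lem:Principle}(2) to one variable at a time. The last assertion follows from the same lemma and the Thom isomorphism.
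\end{proof}

\begin{lem}\label{lem:MGL}
There is a natural multiplicative transformation $u:\MGL^{2*,*}\to\tilde A^{2*,*}$ of functors on $\SH(k)^c$ which preserves Thom classes.
\end{lem}

\begin{proof}
$\MGL$ is the homotopy colimit of the desuspended Thom spaces of the tautological bundles on the finite Grassmannians. Let $C$ be compact and $x\in\MGL^{2n,n}(C)$. Then there is a tautological bundle $\mathcal E$ of some rank $n+m$, and a map $g:C\wedge T^{\wedge m}\to Th(\mathcal E)$, with
\[
x\times th(\sO^m)=g^*th(\mathcal E).
\]
Using proposition~\ref{prop:Prod}, define $u(x)$ by the same equation in $\tilde A$. Two choices of $g$ agree at a later stage of the colimit, so $u(x)$ is well-defined by the naturality and multiplicativity of the Thom classes. Clearly $u$ is additive and natural.

By Jouanolou's trick, a vector bundle on $M\in\Sm/k$ becomes a pull-back of a tautological bundle on some affine space bundle over $M$. Hence $u$ preserves all Thom classes. Multiplicativity now follows from the identity $th(\mathcal E)\times th(\mathcal E')=th(\mathcal E\times\mathcal E')$, which holds in both theories.
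\end{proof}

From now on, $\Sch_k$ denotes the category of {\em all} separated $k$-schemes of finite type. We use the six operations on the categories $\SH(X)$, $X\in\Sch_k$, and the fact that $f^*$ and $f_!$ preserve compact objects \cite{Ayoub,CD}. Write $C_Y$ for the pull-back of $C\in\SH(k)$ to $Y$.

We recall from \cite{DegBiv} and \cite[Theorem 3.3.2]{DJK} that the groups
\[
\MGL^{p,q}(X\xrightarrow{f}Y):=\Hom_{\SH(Y)}(f_!\one_X,\Sigma^{p,q}\MGL_Y)
\]
form a bivariant theory in the sense of \cite{FM}. There are fundamental classes $\eta_f\in\MGL^{2c,c}(X\to Y)$, with $c$ the codimension of $f$, for each of the following three classes of morphisms: smooth morphisms, regular closed immersions, and l.c.i.\ morphisms of quasi-projective schemes. They agree on overlaps, are multiplicative for compositions within each class, and are stable under Tor-independent base change. For $f$ smooth, $\eta_f$ is the inverse Thom class of the tangent bundle $T_f$, under the isomorphism $f_!\one\cong f_\sharp Th(-T_f)$. For the zero section of a vector bundle, it is the Thom class.

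\begin{prop}\label{prop:Biv}
There is a graded-commutative bivariant theory $A^{*,*}(X\to Y)$ on $\Sch_k$ with the following properties.
\begin{enumerate}
\item For $Z\subset X$ closed there is a long exact sequence
\[
\cdots\to A(Z\to Y)\to A(X\to Y)\to A(X\setminus Z\to Y)\xrightarrow{\partial}A(Z\to Y)\to\cdots,
\]
natural for push-forward along proper maps $X'\to X$ over $Y$.
\item $u$ extends to a map of bivariant theories $\MGL^{2*,*}\to A^{2*,*}$. We write $\eta_f$ also for $u(\eta_f)$.
\item For $X$ a closed subscheme of $M\in\Sm/k$, we have $A(X\to M)=A_X(M)$, compatibly with pull-backs, products and boundary maps.
\item In the situation of (3), the product with $\eta_{M\to pt}$ is an isomorphism $A(X\to M)\to A(X\to pt)$ commuting with boundary maps.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the category of pairs $(C,c)$ with $C\in\SH(k)^c$ and $c\in\tilde A^{p,q}(C)$. A morphism $(C,c)\to(C',c')$ is a map $g:C\to C'$ with $g^*c'=c$. This category is filtered. Indeed, two objects map to their direct sum, and for parallel morphisms $g_1,g_2$, the class $c'$ extends to the cone of $g_1-g_2$ because $\tilde A^{p,q}$ is cohomological. For $G\in\SH(Y)^c$, put
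\[
\tilde A_Y^{p,q}(G):=\colim_{(C,c)}\Hom_{\SH(Y)}(G,C_Y),\qquad
A^{p,q}(X\xrightarrow{f}Y):=\tilde A_Y^{p,q}(f_!\one_X).
\]
The $\tilde A_Y^{p,q}$ are cohomological functors with suspension isomorphisms. We have $\tilde A_{pt}=\tilde A$ by the Yoneda lemma.

We define the three operations on representatives $\phi:f_!\one_X\to C_Y$. Pull-back is given by the base change isomorphism. Push-forward along a proper map $h$ is given by the unit $\one\to h_*\one=h_!\one$. For $g:Y\to Z$ and $\psi:g_!\one_Y\to C'_Z$ with index $(C',c')$, the product of $\phi$ and $\psi$ is
\[
g_!f_!\one_X\xrightarrow{g_!\phi}g_!C_Y\cong C_Z\wedge g_!\one_Y\xrightarrow{\id\wedge\psi}(C\wedge C')_Z,
\]
with index $(C\wedge C',c\times c')$.

These are the formulas of \cite[\S1.2]{DegBiv}, with the multiplication of the ring spectrum omitted. The compatibilities between base change and the projection formula used there hold for arbitrary coefficients $C,C',C''$. They give each axiom of \cite{FM} as an equality of representatives, up to the associativity and symmetry isomorphisms for $\wedge$. By proposition~\ref{prop:Prod}, these isomorphisms respect the indices, up to the usual sign for the symmetry. The axioms therefore hold in the colimit.

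The localization triangle $j_!\one_{X\setminus Z}\to\one_X\to i_*\one_Z$ gives (1).

Since $\MGL$ is a filtered homotopy colimit of compact objects, and $G$ is compact, the colimit above formed with $\MGL^{p,q}$ in place of $\tilde A^{p,q}$ is $\Hom(G,\Sigma^{p,q}\MGL_Y)$. So the functor $(C,x)\mapsto(C,u(x))$ gives multiplicative maps $\MGL_Y^{2*,*}(G)\to\tilde A_Y^{2*,*}(G)$. This proves (2).

Let $p:M\to pt$ be smooth. By adjunction, $\tilde A_M(G)=\tilde A(p_\sharp G)$. For a closed immersion $i:X\to M$ we have $p_\sharp i_*\one_X=M/(M\setminus X)$. Under this identification, localization triangles become the cofiber sequences of triples, and the product becomes the cup product. This gives (3).

Finally, the map in (4) is the case $G=i_*\one_X$ of the natural map
\[
\tilde A_M(G)\to\tilde A_M(G\wedge Th(-T_M))=\tilde A(p_!G)
\]
given by multiplication with the image under $u$ of the Thom class of $-T_M$. It commutes with boundary maps, and multiplication with the image of the Thom class of $T_M$ is its inverse.
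\end{proof}

Let $F:N\to M$ be a projective morphism in $\Sm/k$, restricting to a map $f:Y\to X$ of closed subschemes. Define
\begin{equation}\label{eqn:Push}
F_*:A_Y(N)\to A_X(M),\qquad F_*(a):=f_*(a\cdot\eta_F).
\end{equation}

\begin{rem}
Suppose that $k$ is a field. By proposition~\ref{prop:Biv} and the properties of $\eta$, the maps \eqref{eqn:Push} are functorial, satisfy the projection formula and transverse base change, commute with boundary maps, and enlarge supports when $F=\id$. They thus form an integration with supports in the sense of \cite[Definition 1.6]{Levine}. For the zero section $z$ of a line bundle $L$ we have $\eta_z=th(L)$, so $z^*z_*$ is cup product with $c_1(L)=z^*th(L)$. By \cite[Theorem 1.10]{Levine} there is only one integration with supports having this property. So \eqref{eqn:Push} is the push-forward of Panin and Levine.
\end{rem}

\section{Oriented duality theories}\label{sec:Duality}
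We adapt \cite[Definition 3.1]{Levine} to our larger category $\Sch_k$.

\begin{definition}
Let $A$ be an oriented ring cohomology theory. An {\em oriented duality theory $(H,A)$ on $\Sch_k$ extending $A$} consists of bi-graded groups $H(X)$, $X\in\Sch_k$, with:
\begin{enumerate}
\item[(D1)] functorial push-forwards $f_*$ for proper $f$, and pull-backs $j^*$ for open immersions $j$;
\item[(D2)] boundary maps $\partial:H(X\setminus Z)\to H(Z)$ for $Z\subset X$ closed;
\item[(D3)] external products, and cap products
\[
f^*(-)\cap:A_Z(M)\otimes H(X)\to H(f^{-1}(Z))
\]
for $f:X\to M$ with $M\in\Sm/k$;
\item[(D4)] isomorphisms $\alpha_{M,X}:H_{p,q}(X)\to A_X^{2d-p,d-q}(M)$, for $X$ a closed subscheme of an $M\in\Sm/k$ of relative dimension $d$.
\end{enumerate}
These are required to satisfy:
\begin{enumerate}
\item[(A)] The maps $\alpha$ carry $f_*$, $j^*$, $\partial$, the external product and the cap product to, respectively, the push-forward \eqref{eqn:Push}, the open pull-back, the boundary of a triple, the external product and the cup product in $A$, whenever the morphisms involved are restrictions of morphisms of the same kind between the ambient smooth schemes.
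\item[(B)] For $Z\subset X$ closed, the sequence
\[
\cdots\to H(Z)\to H(X)\to H(X\setminus Z)\xrightarrow{\partial}H(Z)\to\cdots
\]
is exact. Proper push-forward commutes with $j^*$, $\partial$ and external products, and satisfies the projection formula for cap products.
\end{enumerate}
\end{definition}

Condition (A) comprises Levine's axioms (A1)--(A4). On quasi-projective schemes it implies (B), as in \cite[\S3]{Levine}. It says nothing about the other schemes, which is why (B) must be imposed.

\begin{thm}\label{thm:Main}
Let $k$ be a noetherian ring of finite Krull dimension, and let $A$ be an oriented ring cohomology theory over $k$, either bi-graded or $\Z/2$-graded.
\begin{enumerate}
\item $A$ extends to an oriented duality theory $(H,A)$ on all separated $k$-schemes of finite type. The extension is unique up to unique isomorphism.
\item $H$ is the Borel-Moore homology of a bivariant theory on $\Sch_k$. It has pull-backs for smooth morphisms, for regular closed immersions, and for l.c.i.\ morphisms of quasi-projective schemes. These are functorial on each class, commute with proper push-forward in Tor-independent squares, and extend to refined Gysin maps.
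\item The map $u$ induces a natural transformation $\MGL'_{2*,*}\to H_{2*,*}$ from the Borel-Moore homology of $\MGL$, compatible with push-forwards, pull-backs and products.
\end{enumerate}
\end{thm}

Chow's lemma alone does not suffice for the uniqueness, since push-forward along a modification need not be surjective on $H$. We replace the modification by a family of projective spaces.

\begin{lem}\label{lem:Sheaf}
For $X\in\Sch_k$ there is a coherent quotient $\sO_X^N\to\sF$, with all fibers non-zero, such that $\P(\sF^{\oplus r})$ is quasi-projective over $k$ for every $r\ge1$.
\end{lem}

\begin{proof}
By Chow's lemma there is a proper surjection $X'\to X$ with an immersion $X'\to\P^m$. Then $X'$ is closed in $X\times\P^m$; let $\sI\subset\sO_X[x_0,\ldots,x_m]$ be its homogeneous ideal. The fibers of $X'$ over two distinct geometric points of $X$ are disjoint in $\P^m$. Hence, on the noetherian scheme $X\times X\setminus\Delta$, the sum of the two pull-backs of $\sI$ defines the empty subscheme. It therefore contains all forms of some degree $d\ge1$.

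Let $\sF=\sO_X[x_0,\ldots,x_m]_d/\sI_d$. Its fibers are non-zero, since $X'\to X$ is surjective. For distinct points $x,x'\in X(\kappa)$, with $\kappa$ a field over $k$, the kernels of $\kappa^N\to\sF(x)$ and $\kappa^N\to\sF(x')$ together span $\kappa^N$. So $\sF(x)^{\oplus r}$ and $\sF(x')^{\oplus r}$ have no common non-zero quotient, as quotients of $\kappa^{Nr}$.

Thus $\P(\sF^{\oplus r})\to\P^{Nr-1}$ is injective on geometric points. Being separated and quasi-finite, it is quasi-affine by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Main}]
{\bf Step 1}: {\em Existence}. Suppose first that $A$ is bi-graded. Set
\[
H_{p,q}(X):=A^{-p,-q}(X\to pt).
\]
Proposition~\ref{prop:Biv} supplies $f_*$, $j^*$ and $\partial$. The external product is defined as in any bivariant theory. For $a\in A_Z(M)=A(Z\to M)$ and $f:X\to M$, let $f^*(a)\cap b$ be the product of $f^*a\in A(f^{-1}(Z)\to X)$ with $b$. Let $\alpha_{M,X}$ be the inverse of the isomorphism of proposition~\ref{prop:Biv}(4).

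Condition (B) follows from proposition~\ref{prop:Biv}(1) and the bivariant axioms. For (A), write $\eta_M$ for $\eta_{M\to pt}$. With the notation of \eqref{eqn:Push}, we have
\[
f_*(a\cdot\eta_N)=f_*(a\cdot\eta_F\cdot\eta_M)=F_*(a)\cdot\eta_M,
\]
which is the assertion for $f_*$. The assertion for $j^*$ holds because $\eta_M$ restricts to the fundamental class of an open subscheme. The one for $\partial$ is contained in proposition~\ref{prop:Biv}(3),(4). The one for cap products is the associativity of the bivariant product, and the one for external products follows from $\eta_{M\times N}=\eta_M\times\eta_N$.

For (2), define $f^*(b):=\eta_f\cdot b$, and define the refined Gysin maps by using the pull-backs of $\eta_f$. Their properties follow from those of $\eta_f$. Assertion (3) is proposition~\ref{prop:Biv}(2).

A $\Z/2$-graded theory gives a bi-graded one by setting $A^{p,q}=A^{p\bmod2}$. The copies of $1$ in $A^{2,0}(pt)$ and $A^{0,1}(pt)$ are central units. Multiplication by them identifies the groups $H_{p,q}$ with $p$ of a given parity, compatibly with all operations. This gives the $\Z/2$-graded extension.

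\smallskip\noindent
{\bf Step 2}: {\em Recovering $H(X)$ from quasi-projective schemes}.
Let $(H',A)$ be any extension. For quasi-projective $X$, the maps $\alpha_{M,X}$ identify $H'(X)$ with $H(X)$. The identification does not depend on $M$. Indeed, given a second embedding $X\subset M'$, embed $M'$ as a locally closed subscheme of some $\P^m$, and $M$ in some $\P^l$. By (A), the identification is unchanged under projective maps and open immersions of ambient schemes which are the identity on $X$. Such maps connect each of $M$ and $M'$ to $M\times M'$, through $M\times\P^m$ and $\P^l\times M'$ respectively. By (A) again, the identification respects all the operations on quasi-projective schemes.

Now take any $X\in\Sch_k$, and choose $\sF$ as in lemma~\ref{lem:Sheaf}. Consider morphisms $g:Z\to X$ such that $g$ is an immersion or $Z$ is quasi-projective. In either case $P_r(Z):=\P(g^*\sF^{\oplus r})$ is quasi-projective, and the projection $\pi:P_r(Z)\to Z$ is proper. Using push-forward along the linear embeddings $P_r(Z)\to P_{r+1}(Z)$, set
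\[
\Gamma(Z):=\colim_rH(P_r(Z)).
\]
Cap product with the class $c_1(\sO(1))\in A(\P^{Nr-1})$ defines a locally nilpotent operator $\xi$ on $\Gamma(Z)$. Neither $\Gamma(Z)$ nor $\xi$ depends on $H'$. We claim that
\begin{equation}\label{eqn:Psi}
\Psi:\Gamma(Z)\to\bigoplus_{i\ge0}H'(Z),\qquad x\mapsto(\pi_*\xi^ix)_{i\ge0},
\end{equation}
is an isomorphism.

Suppose first that $Z$ is affine and $g^*\sF$ is free, so that $P_r(Z)=Z\times\P^m$, with $m$ tending to infinity with $r$. Let $[\P^j]\in H(\P^m)$ be the fundamental class of a linear subspace. Homotopy invariance and the localization sequences for $\P^{j-1}\subset\P^j$ give
\[
H(Z\times\P^m)=\bigoplus_{j=0}^mH(Z)\times[\P^j].
\]
We have $\xi(z\times[\P^j])=z\times[\P^{j-1}]$, since a hyperplane is the transverse zero locus of a section of $\sO(1)$. Hence $\pi_*\xi^i(z\times[\P^j])$ is $z$ for $i=j$ and zero for $i>j$. So $\Psi$ is triangular with the identity on the diagonal, and is an isomorphism.

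In general, (A) and (B) show that $\Psi$ is a map of localization sequences. In particular, we may assume $Z$ is reduced. Then $g^*\sF$ is free on a non-empty affine open subscheme, and the claim follows by noetherian induction and the five-lemma.

Under $\Psi$, the operator $\xi$ becomes the shift $(z_0,z_1,\ldots)\mapsto(z_1,z_2,\ldots)$. Thus
\begin{equation}\label{eqn:Kernel}
\pi_*:\ker\bigl(\xi:\Gamma(Z)\to\Gamma(Z)\bigr)\to H'(Z)
\end{equation}
is an isomorphism.

\smallskip\noindent
{\bf Step 3}: {\em Uniqueness}.
Applying \eqref{eqn:Kernel} to both $H$ and $H'$, with $Z=X$, gives an isomorphism $\lambda_X:H(X)\to H'(X)$. Let $g:Z\to X$ be proper, with $Z$ quasi-projective. The push-forward $\Gamma(Z)\to\Gamma(X)$ commutes with $\xi$ and is independent of $H'$. By \eqref{eqn:Kernel} for $Z$ and for $X$, it follows that
\begin{equation}\label{eqn:Char}
\lambda_X\circ g_*=g_*:H(Z)\to H'(X).
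\end{equation}
By \eqref{eqn:Kernel}, every element of $H(X)$ has the form $g_*z$ for such a $g$. So \eqref{eqn:Char} characterizes $\lambda_X$. In particular, $\lambda_X$ is independent of $\sF$, and is the only candidate for an isomorphism of extensions.

By (B), the values of $f_*$, $j^*$ and the two products on elements $g_*z$ are push-forwards of the corresponding values on quasi-projective schemes. Hence $\lambda$ commutes with these operations. The same argument applies to $\partial:H(X\setminus Z)\to H(Z)$. Indeed, by \eqref{eqn:Kernel} for the immersion $X\setminus Z\to X$, every class on $X\setminus Z$ is pushed forward from some $P_r(X)\setminus P_r(Z)$. This completes the proof.
\end{proof}

\section{Representability}\label{sec:Rep}
Call a stable cohomology theory {\em representable} if it is isomorphic to the restriction of $\Hom(-,E)$ for some $E\in\SH(k)$. We do not ask for a ring structure on $E$.

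\begin{thm}\label{thm:Rep}
\begin{enumerate}
\item If $|k|\le\aleph_1$, then every stable cohomology theory over $k$ is representable.
\item If $k$ is a field with $|k|\ge\aleph_2$, then there is an oriented ring cohomology theory over $k$ which is not representable.
\end{enumerate}
In particular, the representability of all oriented ring cohomology theories over $\mathbb C$ is equivalent to the continuum hypothesis.
\end{thm}

Following \cite{CKN}, say that a compactly generated triangulated category $\sT$ satisfies [BRO] if every cohomological functor on $\sT^c$ is the restriction of a representable functor on $\sT$. We use three known facts.
\begin{enumerate}
\item[(R1)] If $\sT^c$ has a skeleton with at most $\aleph_1$ morphisms, then $\sT$ satisfies [BRO]. Indeed, cohomological functors on $\sT^c$ are flat, so they have projective dimension at most $2$ \cite{Simson}, and \cite[Remark 11.12]{Beligiannis} applies.
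\item[(R2)] For a hereditary ring $\Lambda$, the derived category $D(\Lambda)$ satisfies [BRO] if and only if $\Lambda$ has pure global dimension at most $2$ \cite{CKN}.
\item[(R3)] For a field $\kappa$ with $|\kappa|\ge\aleph_2$, the free algebra $\kappa\langle x,y\rangle$ has pure global dimension at least $3$ (see \cite{CKN}).
\end{enumerate}

\begin{proof}[Proof of theorem~\ref{thm:Rep}]
The description of $\SH(k)^c$ in section~\ref{sec:Ext} shows that it has a skeleton with at most $\max(|k|,\aleph_0)$ morphisms. So (1) follows from theorem~\ref{thm:Ext} and (R1).

For (2), identify the category $DM$ of rational motives over $k$ with $\SH(k)^+_\Q$, the category of rational spectra on which the symmetry of $T\wedge T$ acts trivially \cite[Chapter 16]{CD}. Let $\sT\subset DM$ be the localizing subcategory generated by the compact object $G=\Q\oplus\Q(1)[1]$.

The rational motivic cohomology of $k$ is zero in weight $-1$, is $\Q$ in degree $0$ in weight $0$, and is $k^\times\otimes\Q$ in degree $1$ in weight $1$. Thus $\Hom(G,G[i])=0$ for $i\neq0$, and $\sT\simeq D(\Lambda)$ with $\Lambda=\Hom(G,G)$ \cite{SS}. Since $k$ is uncountable, $k^\times\otimes\Q$ has dimension $|k|$. So $\Lambda$ is the path algebra over $\Q$ of the quiver with two vertices and $|k|$ parallel arrows. In particular, $\Lambda$ is hereditary.

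Let $\kappa$ be a field of characteristic zero and cardinality $\aleph_2$, and let $\Lambda'=\kappa\langle x,y\rangle$. Label the arrows by elements of $\Lambda'$, in such a way that every element occurs. To a $\Lambda'$-module $N$ assign the representation with $N$ at both vertices, each arrow acting by its label. This functor is fully faithful. Up to Morita equivalence, it is restriction of scalars along a homomorphism $\Lambda\to M_2(\Lambda')$, so it preserves pure exact sequences and pure injective modules. It therefore preserves pure Ext groups. By (R3), $\Lambda$ has pure global dimension at least $3$.

By (R2), there is a cohomological functor $F$ on $\sT^c$ which is not represented by an object of $\sT$. Write $F=\colim_i\Hom(-,C_i)$, a filtered colimit with $C_i\in\sT^c$. The trivial square-zero extensions $\Q\oplus C_i$ form a filtered system of commutative ring objects of $DM$, oriented by the Thom classes of motivic cohomology. Let $A$ be the colimit of the oriented ring cohomology theories which they represent. This is an oriented ring cohomology theory, and by theorem~\ref{thm:Ext},
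\[
\tilde A\cong\colim_i\Hom_{\SH(k)}(-,\Q\oplus C_i).
\]

Suppose that $A$ is represented by $E$. By theorem~\ref{thm:Ext}, $\Hom(-,E)\cong\tilde A$ on $\SH(k)^c$. These groups are rational, and the symmetry of $T\wedge T$ acts trivially on them, so $E$ lies in $DM$. The isomorphism extends to $DM^c$, which is a direct factor of the idempotent completion of $\SH(k)^c\otimes\Q$.

Let $E'$ be the image of $E$ under the right adjoint of the inclusion $\sT\to DM$. On $\sT^c$ we then have
\[
\Hom(-,E')\cong\Hom(-,\Q)\oplus F.
\]
Since $\Q$ is in $\sT^c$, the inclusion of the first summand comes from a morphism $\Q\to E'$. The cone of this morphism represents $F$, a contradiction.
\end{proof}

\end{document}
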